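# Censored quantile regression without regularity conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kaplan–Meier estimator has root-$n$ accuracy with no smoothness conditions. The theory of censored quantile regression, in contrast, has rested on smooth densities and on restrictions on the covariates and the censoring. In this article we show that the linear quantile model and conditionally independent censoring suffice. With $p$ coefficients, we construct an estimator whose conditional Kolmogorov error over the follow-up period, averaged over the population, is at most a universal constant times $(p/n)^{1/2}(\log n)^{7/2}$ with probability at least $1-3/n$. Atoms, zero-density intervals, unbounded covariates and arbitrary covariate-dependent censoring are all allowed. The rate is minimax up to the logarithmic factor, and it is attained by every member of a finite-sample confidence set for the coefficient process. The proof combines a pathwise inequality for cumulative hazards with a dimension count for the quantile equality fraction. It follows that every continuity point of the coefficient process below the identifiability limit is consistently estimable, however irregular the process is elsewhere. We also obtain a consistent lower confidence bound for that limit. No efficient algorithm is claimed.

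*AMS subject classifications.* Primary 62N02; secondary 62C20, 62G15.

*Key words and phrases.* Confidence set, identifiability limit, minimax rate, minimum distance, pathwise inequality, quantile equality fraction, regression quantile.

## 1. Introduction

Regression quantiles [Koenker and Bassett (1978)] describe how covariates act on each part of a response distribution. In survival analysis they allow an effect to differ between short and long survivors. Without covariates, the corresponding tool is the Kaplan–Meier estimator, which needs no smoothness and obeys an inequality of Dvoretzky–Kiefer–Wolfowitz type [Bitouzé, Laurent and Massart (1999)]. This article asks whether a guarantee of such generality is possible in regression.

Let $T$ be a real-valued survival time, possibly transformed, and let $C\in(-\infty,\infty]$ be a censoring time. One observes $X=T\wedge C$, $\Delta=I(T\le C)$ and a covariate vector $Z\in\mathbb R^p$ whose first component is 1. The data are $n$ independent copies of $(X,\Delta,Z)$. Write $F_Z$ for the conditional distribution function of $T$ and $Q_Z(\tau)=\sup\{t:F_Z(t)\le\tau\}$ for its right-continuous inverse. The model states that, almost surely,

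$$Q_Z(\tau)=Z^\top\beta_0(\tau)\qquad\forall\tau\in(0,1),\tag{1}$$

and the censoring mechanism is

$$T\perp C\mid Z.\tag{2}$$

Powell (1986) treated the case in which $C$ is always observed. When it is not, methods for a single quantile estimate a censoring or survival distribution as a nuisance [Ying, Jung and Wei (1995), Wang and Wang (2009), De Backer, El Ghouch and Van Keilegom (2020)]. Under (2), with several continuous covariates, this meets the curse of dimensionality [Robins and Ritov (1997)].

Portnoy (2003) and Peng and Huang (2008) avoided the nuisance by using (1) at all lower levels and estimating $\beta_0$ sequentially. Further asymptotic theory is due to Portnoy and Lin (2010) and Volgushev, Wagener and Dette (2014). Zheng, Peng and He (2018) and He, Pan, Tan and Zhou (2022) allowed the dimension to grow. All of these analyses use density conditions. For example, the last assumes bounded covariates, Lipschitz densities with upper and lower bounds, and no censoring at the lowest quantiles. Such conditions control the passage of error from one level to the next.

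Huang (2010) set out to accommodate general distributions. His quantile calculus allows atoms and zero-density intervals, and it yields a grid-free estimator. His large-sample theory nevertheless requires continuous bounded densities, a Lipschitz coefficient process and a further condition on censoring. He left open whether his estimating equation identifies $\beta_0$ in general, and how to estimate the identifiability limit. He also conjectured that irregular quantile levels do not spoil estimation at the other levels. Behind these questions lies a more basic one: how accurately can anything be estimated under (1) and (2) alone?

We answer it up to a logarithmic factor. There are an estimator $\widehat F$ and a universal constant $K$ such that, for every law satisfying (1) and (2),

$$E_*\sup_{t\le C}|\widehat F_Z(t)-F_Z(t)|\le K\,(p/n)^{1/2}(\log n)^{7/2}\tag{3}$$

with probability at least $1-3/n$. Here $E_*$ is expectation over a new individual, with the data held fixed. The restriction to $t\le C$ confines the error to the period in which that individual could have been followed. No estimator improves on the order $(p/n)^{1/2}$, even without censoring. We know of no earlier bound of nearly root-$n$ order over the whole model, even for fixed $p\ge2$.

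The estimator compares observed and expected numbers of failures in many regions. This is a minimum distance principle in the manner of Yatracos (1985). It is related to regression depth [Rousseeuw and Hubert (1999); Debruyne, Hubert, Portnoy and Vanden Branden (2008) for censored data] and to multiresolution confidence regions [Davies, Kovac and Meise (2009)]. Comparing counts on the square-root scale is as in Baraud and Birgé (2009).

Two ingredients are new. One is a pathwise inequality that prevents error from compounding across levels. The other shows that ties add only $O(p)$ degrees of freedom at each level. Both are given in Section 2, and the estimator in Section 3. Section 4 contains the main theorem and its consequences, and Section 5 discusses limitations. Proofs are in Appendices A–E.

## 2. Quantile calculus on a split time scale

### 2.1. The one-sample case

Order $\mathbb R\times[0,1]$ lexicographically, and adjoin a least element $-\infty$. For a distribution function $F$, define the cumulative hazard

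$$H(t,v)=-\log\{1-(1-v)F(t-)-vF(t)\},\qquad H(-\infty)=0.$$

It is nondecreasing. If $T\sim F$ and $V$ is an independent uniform variable, then $H(T,V)$ is standard exponential by the distributional transform [Rüschendorf (2009)].

Given $s>0$, put $\tau=1-e^{-s}$, $a=\tau-F\{Q(\tau)-\}$ and $c=F\{Q(\tau)\}-\tau$. The *cut* at level $s$ is

$$\theta(s)=(Q(\tau),\xi),\qquad \xi=\begin{cases}a/(a+c),&c>0,\\1,&c=0.\end{cases}$$

Apart from the convention at $c=0$, $\xi$ is the quantile equality fraction of Huang (2010). Directly from the definitions,

$$H\{\theta(s)\}=s,\qquad H(x)\le s\iff x\le\theta(s).\tag{4}$$

We set $\theta(0)=-\infty$.

### 2.2. Degrees of freedom of a cut

Call $\beta:(0,1)\to\mathbb R^p$ *admissible* if $\tau\mapsto Z_i^\top\beta(\tau)$ is nondecreasing and right-continuous for each $i\le n$. This map is then a quantile function. Denote its cumulative hazard by $H_i^\beta$ and its cuts by $\theta_i^\beta(s)$. Let $\Theta$ be the set of vectors $(\theta_i^\beta(s))_{i\le n}$, with $\beta$ admissible and $s\ge0$. It depends on the covariates only. Throughout, $n\ge16$.

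**Proposition 1.**

(i) *There are at most $n^{22p}$ sets of the form $\{i:\theta_i\le\theta_i'\}$ with $\theta,\theta'\in\Theta$.*

(ii) *For any fixed points $x_{ik}\in\mathbb R\times[0,1]$, $i\le n$, $k\le n^2$, there are at most $n^{17p}$ sets of the form $\{(i,k):\theta_i\le x_{ik}\}$ with $\theta\in\Theta$.*

*Remark 1.* The quantile equality fraction appears to be an arbitrary function of the covariates. It is not, because the covariate vectors at which two quantiles coincide lie in a linear subspace.

We call the sets in (i) and their complements *elementary*.

### 2.3. A pathwise inequality

Let $L$ be a positive integer and $m\le2^{L-1}$ a power of two, and let $0<\delta\le\lambda$. Consider two cumulative hazards $H$ and $H'$, and a point $x>-\infty$ at which both are at most $m\delta$. Let $\theta_j$ be the cut of $H$ at level $j\delta$. Put

$$D=H'-H,\qquad D_j=H'(\theta_j)-j\delta,\qquad B=\sup_{x'\le x}|D(x')|.$$

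With $\gamma=1/(16L)$, define thresholds $y_l$, $|l|\le16L^2$, by

$$y_0=0,\qquad y_{l+1}=(1+\gamma)y_l+\lambda\quad(l\ge0),\qquad y_{-l}=-y_l.$$

The dyadic subintervals $J=(j,k]$ of $(0,m]$, down to length 1, form a binary tree. Say that $J$ *rises* if $D_j\le y_l$ and $D_k>y_{l+1}$ for some $l$. Say that it *falls* if the same holds with $j$ and $k$ exchanged.

Proceeding from the root, set $\sigma_J=1$ if $J$ rises and $\sigma_J=0$ if it falls. Otherwise let $\sigma_J$ equal the value at the parent of $J$. The parent of the root is assigned the value 0. Write $g_J=\sigma_J-\sigma_{\mathrm{parent}(J)}$ and $D^x(J)=D(x\wedge\theta_k)-D(x\wedge\theta_j)$, and define

$$P=\sum_{J=(j,k]}\{g_JD^x(J)-\lambda|g_J|\,I(\theta_j<x)\}.$$

**Proposition 2.** *In this setting,*

$$\sup_{x'\le x}D(x')\le P+8L\lambda+B/4.$$

*Remark 2.* One may regard $D$ as a price and $P$ as the profit from trades $g_J$, each carrying a fee $\lambda$. Trading proofs of maximal inequalities appear in Acciaio, Beiglböck, Penkner, Schachermayer and Temme (2013), and the dyadic decomposition is that of the Rademacher–Menshov inequality. The strategy here may look ahead at the price, but it does not know the stopping point $x$. Moreover, each trade is decided by only $O(L^3)$ comparisons. These two features let us test the trades of all individuals at once, without knowing their censoring times.

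## 3. Proposed confidence set and estimator

### 3.1. Observed and expected counts

Set

$$L=\lceil\log_2n\rceil,\quad S=3\log n,\quad M=128L^3,\quad d=25pM\log n,\quad \varepsilon_n=200L(Sd/n)^{1/2}.$$

Thus $\varepsilon_n\le K(p/n)^{1/2}(\log n)^{7/2}$, where $K$ always denotes a universal constant. We assume $\varepsilon_n\le1$, since (3) is trivial otherwise. Let $m$ be the largest power of two not exceeding $(nS/d)^{1/2}$, and let $\delta=S/m$. Then

$$m\le2^{L-1},\qquad md\le n\delta,\qquad100L\delta\le\varepsilon_n.\tag{5}$$

Draw independent uniform variables $V_i$ to split ties. Put $\widetilde X_i=(X_i,V_i)$ if $\Delta_i=1$, and $\widetilde X_i=(X_i,1)$ otherwise. Equivalently, $\widetilde X_i=(T_i,V_i)\wedge(C_i,1)$.

Let $\mathcal G$ consist of the subsets of $\{1,\dots,n\}$ that can be written, using unions and intersections, with at most $M$ occurrences of elementary sets. A *window* is a triple $A=(G,\theta,\theta')$ with $G\in\mathcal G$, $\theta,\theta'\in\Theta$ and $\theta_i\le\theta_i'$ for all $i$. Its observed count, its expected count under $\beta$, and its number at risk are

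$$
\begin{aligned}
O(A)&=\sum_{i\in G}\Delta_iI(\theta_i<\widetilde X_i\le\theta_i'),\\
\Lambda_\beta(A)&=\sum_{i\in G}\{H_i^\beta(\widetilde X_i\wedge\theta_i')-H_i^\beta(\widetilde X_i\wedge\theta_i)\},\\
N(A)&=\sum_{i\in G}I(\theta_i<\widetilde X_i).
\end{aligned}
$$

Write $H_i^0$ for the cumulative hazard of $F_{Z_i}$, and $\Lambda_0(A)$ for the corresponding expected count.

**Proposition 3.** *Suppose only that (2) holds. With probability at least $1-2/n$, we have $\max_iH_i^0(\widetilde X_i)\le2\log n$ and*

$$|O(A)^{1/2}-\Lambda_0(A)^{1/2}|\le d^{1/2}\qquad\text{for all windows }A.$$

*Remark 3.* The summands of $O-\Lambda_\beta$ are increments of the martingale residuals of Peng and Huang (2008). Their estimating equation weights the residuals by $Z_i$. We weight them by indicators of sets in $\mathcal G$, and we use windows of every length.

### 3.2. Lack of fit

For admissible $\beta$, put $\rho(\beta)=\infty$ if $H_i^\beta(\widetilde X_i)>S$ for some $i$. Otherwise, let $\rho(\beta)$ be the least $\rho\ge0$ with the following property: for every window $A$ there is a number $\mu\ge0$ such that

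$$|\mu^{1/2}-O(A)^{1/2}|\le d^{1/2},\qquad|\Lambda_\beta(A)-\mu|\le\rho N(A).\tag{6}$$

The confidence set is $\mathcal C_n=\{\beta:\rho(\beta)=0\}$. The next result is deterministic. It says that any two paths that fit the data are close.

**Proposition 4.** *If $\rho(\beta)\le\rho$ and $\rho(\beta')\le\rho$, where $\rho<\infty$, then*

$$\frac1n\sum_{i=1}^n\sup_{x\le\widetilde X_i}|H_i^\beta(x)-H_i^{\beta'}(x)|\le96L(\delta+\rho).$$

### 3.3. The estimator

Let $\widehat\beta$ be any member of $\mathcal C_n$. If that set is empty, take any path with $\rho(\widehat\beta)\le\inf_\beta\rho(\beta)+\delta$. Our bounds hold for all such choices simultaneously. Where measurability is in doubt, probabilities are inner probabilities.

An admissible path may cross at a new covariate value, so we discretize and rearrange it [Chernozhukov, Fernández-Val and Galichon (2010)]. Put $\tau_j=1-e^{-j\delta}$. Let $\mathcal T_j=(\tau_{j-1},\tau_j]$ for $j<m$, and $\mathcal T_m=(\tau_{m-1},1)$. Define $\beta^\#(\tau)=\beta(\tau_j)$ for $\tau\in\mathcal T_j$, and

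$$\widehat F_z(t)=\int_0^1I\{z^\top\widehat\beta^\#(\tau)\le t\}\,d\tau.$$

## 4. Finite-sample theory and inference

### 4.1. The minimax rate

For a new individual, measure the error of $b$ as a $\tau$th quantile coefficient by

$$\ell(b,\tau)=\max\Big[\sup_{t\le C,\ t<Z^\top b}\{F_Z(t)-\tau\}^+,\ \sup_{Z^\top b\le t\le C}\{\tau-F_Z(t)\}^+\Big],$$

with $\sup\varnothing=0$. When $F_Z$ is continuous and there is no censoring, this equals $|F_Z(Z^\top b)-\tau|$.

**Theorem 1.** *Suppose that (1) and (2) hold. With probability at least $1-3/n$, we have $\beta_0\in\mathcal C_n$, and every $\beta\in\mathcal C_n$ satisfies*

$$\frac1n\sum_{i=1}^n\sup_{x\le\widetilde X_i}|H_i^\beta(x)-H_i^0(x)|\le\varepsilon_n,\tag{7}$$

$$\sup_\tau E_*\ell\{\beta(\tau),\tau\}\le6\varepsilon_n,\qquad E_*\sup_\tau\ell\{\beta^\#(\tau),\tau\}\le6\varepsilon_n.\tag{8}$$

*On the same event,*

$$E_*\sup_{t\le C}|\widehat F_Z(t)-F_Z(t)|\le6\varepsilon_n.\tag{9}$$

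**Theorem 2.** *Let $p\le n$. For every estimator of $F_Z$, there is a law satisfying (1), with no censoring, under which the left-hand side of (9) has expectation at least $(p/n)^{1/2}/16$.*

*Remark 4.* Theorem 1 imposes no moment or rank condition on $Z$, and no condition on the distribution of $C$. The distributions of $T$ and $C$ may share atoms. No quantile levels are trimmed. The supremum in (9) is inside the expectation, so (9) also bounds $E_*\sup_t\Pr(C\ge t\mid Z)|\widehat F_Z(t)-F_Z(t)|$. This is the regression form of the weighted distance used by Bitouzé, Laurent and Massart (1999).

### 4.2. Quantile coefficients and the identifiability limit

Define

$$\overline\tau=\sup\big\{\tau:\Pr\{Z^\top v\ne0,\ C\ge Q_Z(\tau)\}>0\text{ for all }v\ne0\big\},$$

with $\sup\varnothing=0$. This is the identifiability limit of Huang (2010) when $Z$ has second moments. Put $\widehat R_i=H_i^{\widehat\beta}(\widetilde X_i)$. We estimate $\overline\tau$ by $\widehat\tau=1-e^{-\widehat s}$, where

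$$\widehat s=\inf\Big\{s\ge0:\min_{v\ne0}\frac1n\sum_{i=1}^n(\widehat R_i-s)^+I(Z_i^\top v\ne0)\le\varepsilon_n\Big\}.$$

**Theorem 3.** *Suppose that (1) and (2) hold.*

(i) *Let $u\in(0,1)$ and $\kappa,\pi>0$ satisfy*

$$\Pr\{|Z^\top v|\ge\kappa,\ C\ge Q_Z(u)\}\ge\pi\qquad\text{for all unit vectors }v.\tag{10}$$

*Put $h=24\varepsilon_n/\pi$, and let $w(\tau)$ satisfy $\Pr\{Q_Z(\tau+h)-Q_Z(\tau-h)>w(\tau)\}\le\pi/2$. On the event of Theorem 1,*

$$\|\beta(\tau)-\beta_0(\tau)\|\le w(\tau)/\kappa\qquad\text{for all }\beta\in\mathcal C_n\text{ and }\tau\in(h,u-h].$$

(ii) *For every $u\in(0,\overline\tau)$, condition (10) holds for some $\kappa$ and $\pi$. One may then take $w(\tau)=K_0\|\beta_0(\tau+h)-\beta_0(\tau-h)\|$, with $K_0$ depending only on the law and $u$.*

(iii) *With probability at least $1-3/n$, $\widehat\tau\le\overline\tau$. For each fixed law, $\widehat\tau\to\overline\tau$ in probability.*

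*Remark 5.* Fix the law and $\tau\in(0,\overline\tau)$. Then $\widehat\beta(\tau)$ is consistent if $\beta_0$ is continuous at $\tau$. Its error is $O_p(\varepsilon_n)$ if $\beta_0$ is Lipschitz at $\tau$. It equals $\beta_0(\tau)$ with probability tending to one if $\beta_0$ is constant near $\tau$. The behavior of $\beta_0$ at other levels is irrelevant. This establishes, for our estimator and with a rate, the consistency that Huang (2010) conjectured for his.

The bound in (i) is also explicit in $p$. If the conditional density is at least $f_0$ between $Q_Z(\tau-h)$ and $Q_Z(\tau+h)$, the error is at most $48\varepsilon_n/(\pi\kappa f_0)$.

### 4.3. Relationship with existing estimators

The new guarantee can be had without giving up existing limit theory. For a cumulative hazard $H$, a point $x$, a real $t$ and $s>0$, let

$$\varphi(t,s;H,x)=\max\big[0,\ H\{x\wedge(t,0)\}-s,\ \{s-H(t,1)\}I\{(t,1)\le x\}\big].\tag{11}$$

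Let $\widetilde\beta$ be any estimator. For $\tau\in\mathcal T_j$, define $\beta^\dagger(\tau)=\widetilde\beta(\tau)$ if

$$\frac1n\sum_{i=1}^n\varphi\{Z_i^\top\widetilde\beta(\tau),j\delta;H_i^{\widehat\beta},\widetilde X_i\}\le2\varepsilon_n,\tag{12}$$

and $\beta^\dagger(\tau)=\widehat\beta(\tau)$ otherwise.

**Theorem 4.** *Under (1) and (2), $\sup_\tau E_*\ell\{\beta^\dagger(\tau),\tau\}\le17\varepsilon_n$ with probability at least $1-3/n$.*

*Suppose in addition that the law is fixed, that $Z$ is bounded and that $F_Z$ has a uniformly bounded density. If $\sup_{\tau\in[l,u]}\|\widetilde\beta(\tau)-\beta_0(\tau)\|=O_p(n^{-1/2})$ for some $0<l<u<1$, then $\beta^\dagger=\widetilde\beta$ on $[l,u]$ with probability tending to one.*

In particular, take $\widetilde\beta$ to be the estimator of Huang (2010). Then $\beta^\dagger$ has the same Gaussian limit under the conditions of his Theorem 2, and it has a nearly minimax error under every law in the model.

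### 4.4. Approximate and nonlinear models

**Theorem 5.** *Suppose that (2) holds.*

(i) *In place of (1), assume that almost surely $Z^\top\beta^*(\cdot)$ is the quantile function of a distribution $F_Z^*$ satisfying*

$$e^{-\eta}\{1-F_Z(t)\}\le1-F_Z^*(t)\le e^{\eta}\{1-F_Z(t)\}\qquad\text{for all }t\le C.$$

*Then the left-hand side of (9) is at most $K(\varepsilon_n+\eta\log n)$ with probability at least $1-3/n$.*

(ii) *Let $\mathcal Q$ be a suitably measurable class of functions of the covariates. Assume that on any $k\ge n$ points, the functions $q(z)-t$ and the functions $q(z)-q'(z)$, with $q,q'\in\mathcal Q$, each produce at most $k^p$ sign vectors. In place of (1), assume that $F_Z$ is continuous and that $z\mapsto Q_z(\tau)$ belongs to $\mathcal Q$ for each $\tau$. Then Theorem 1 holds with $z^\top b$ replaced by $q(z)$, where admissible paths are also required to be strictly increasing at the sample points.*

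*Remark 6.* In (i) the estimator does not use $\eta$. Part (ii) covers all classes of finite Vapnik–Chervonenkis dimension in the stated sense. For linear functions with at most $r$ nonzero coefficients out of $p'$, the support being free to change with $\tau$, the error is of order $\{r\log(p'n)/n\}^{1/2}(\log n)^3$.

Continuity cannot be dropped from (ii). If $T$ is binary with success probability monotone in a scalar covariate, the quantile functions are indicators of half-lines. Yet the problem is isotonic regression, with its cube-root rate. For atoms, the linear structure behind Proposition 1 is therefore essential.

## 5. Discussion

Under the linear quantile model, arbitrary conditionally independent censoring costs at most a logarithmic factor in the minimax rate over the follow-up period. The customary conditions on densities and censoring are thus not needed for nearly root-$n$ estimation to be possible.

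The result concerns statistical possibility. Our constants are far too large for realistic sample sizes, and we have no efficient way of finding a member of $\mathcal C_n$. For this reason no numerical study is offered. It remains open whether a polynomial-time procedure can attain (3), and whether the logarithms can be removed. We have not shown that Huang's integral equation has a unique solution in general. Nor have we proved asymptotic normality under local conditions alone.

Left truncation needs a further idea. The thresholds in Section 2.3 are few because the two hazards start from a common value, so that relative precision suffices. With delayed entry this common starting point is lost.

## Appendix A: Proof of Proposition 1

We use Warren's (1968) bound, in the form given by Goldberg and Jerrum (1995, Corollary 2.1). If $N\ge k$, then $N$ real polynomials of degree at most 2 in $k$ variables produce at most $(16eN/k)^k$ sign vectors in $\{-,0,+\}^N$. Hence, for all $N$ and $k$, they produce at most

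$$(44N)^k\tag{13}$$

sign vectors.

Fix an admissible $\beta$ and a level $\tau$, and put $b=\beta(\tau)$. The quantities $a_i$ and $c_i$ of Section 2.1 are the lengths of the intervals, to the left and to the right of $\tau$, on which $Z_i^\top\{\beta(\nu)-b\}=0$. By linearity,

$$Z_i\in\operatorname{span}\{Z_k:k\in\mathcal K\}\quad\Longrightarrow\quad a_i\ge\min_{k\in\mathcal K}a_k.\tag{14}$$

Choose $i_1,i_2,\dots$ successively, with $i_k$ maximizing $a_i$ among those $i$ for which $Z_i$ is outside the span of the vectors already chosen. This stops after at most $p$ steps, and $a_{i_1}\ge a_{i_2}\ge\cdots$.

Given $i$, let $k$ be least such that $Z_i\in\operatorname{span}(Z_{i_1},\dots,Z_{i_k})$. Then $a_i\le a_{i_k}$ by the choice of $i_k$, and $a_i\ge a_{i_k}$ by (14). So $(a_i)$ is determined by one of at most $n^p$ ordered bases and by at most $p$ real numbers. The same is true of $(c_i)$. Once the two bases are fixed, every $Z_i^\top b$, $a_i$ and $c_i$ is a linear function of at most $3p$ real parameters.

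Now $\xi_i\le\xi_i'$ if and only if either $c_i'=0$, or $c_i>0$ and $a_ic_i'\le a_i'c_i$. Thus the set in (i) is determined by the signs of the $4n$ polynomials $Z_i^\top(b-b')$, $c_i$, $c_i'$ and $a_ic_i'-a_i'c_i$. By (13), there are at most $n^{4p}(176n)^{6p}<n^{22p}$ such sets.

Likewise, whether $\theta_i\le(t,v)$ is determined by the signs of $Z_i^\top b-t$, $c_i$ and $a_i-v(a_i+c_i)$. There are therefore at most $n^{2p}(132n^3)^{3p}<n^{17p}$ sets in (ii). The vector with all entries $-\infty$ contributes only the full or the empty set, and the bounds leave room for these. ∎

## Appendix B: Proof of Proposition 2

Put $w=\lambda+\gamma B$. The largest threshold is $(\lambda/\gamma)\{(1+\gamma)^{16L^2}-1\}$. This is at least $16L\lambda(2^L-1)$, which exceeds $m\delta\ge B$. The gap between consecutive thresholds is at least $\lambda$. It is at most $\lambda+\gamma|y|$ for every $y$ in that gap, endpoints included. Consequently,

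$$-B\le y,\quad y+2w<y'\le B\quad\Longrightarrow\quad y\le y_l<y_{l+1}<y'\ \text{ for some }l.\tag{15}$$

To see this, take $y_l$ to be the least threshold that is at least $y$.

By (4), $x\le\theta_m$. Let $j^*$ satisfy $\theta_{j^*-1}<x\le\theta_{j^*}$. Call $J=(j,k]$ *complete* if $k<j^*$ and *future* if $j\ge j^*$. Every other dyadic interval contains the leaf $J^*=(j^*-1,j^*]$.

A future interval has $D^x(J)=0$ and contributes nothing to $P$. A complete interval has $D^x(J)=D_k-D_j$, with both terms in $[-B,B]$. If $g_J=1$ it rises, so that $D^x(J)>\lambda$. If $g_J=-1$ it falls, so that $D^x(J)<-\lambda$. Hence every complete interval makes a nonnegative contribution to $P$.

Next we claim that

$$\sigma_JD^x(J)\ge\{D^x(J)\}^+-2w-\delta I(J=J^*)\tag{16}$$

if $J$ is complete, future or equal to $J^*$.

- For future $J$, this is trivial.
- For complete $J$, (15) shows that $J$ rises when $D^x(J)>2w$ and falls when $D^x(J)<-2w$. In the remaining case (16) holds for either value of $\sigma_J$.
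- For $J^*$, note that $H$ increases by $\delta$ from $\theta_{j^*-1}$ to $\theta_{j^*}$, while $H'$ is nondecreasing. Hence $D^x(J^*)\ge-\delta$ and $D_{j^*}\ge D(x)-\delta$. If $D^x(J^*)>2w+\delta$, then (15) with $y=D_{j^*-1}$ and $y'=D(x)-\delta$ shows that $J^*$ rises. Otherwise (16) holds for either value of $\sigma_{J^*}$.

Fix $1\le j\le j^*$. Let $\mathcal J$ be the subtree consisting of the root and both children of every dyadic interval that strictly contains $(j-1,j]$ or $J^*$. It has at most $2L-2$ internal nodes. It therefore has at most $4L-3$ nodes, and its set $\mathcal J_0$ of leaves has at most $2L-1$ members. Each of these leaves is complete, future or equal to $J^*$.

Every interval outside $\mathcal J$ is complete or future, so omitting it cannot increase $P$. Since $D^x$ is additive, the sum of $g_JD^x(J)$ over $\mathcal J$ telescopes. Thus

$$P\ge\sum_{J\in\mathcal J_0}\sigma_JD^x(J)-(4L-3)\lambda.$$

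Some members of $\mathcal J_0$ partition $(0,j]$, and their increments add up to $D(x\wedge\theta_j)$. By (16),

$$P\ge D(x\wedge\theta_j)-(4L-2)w-\delta-(4L-3)\lambda.$$

Finally, $D(x')\le D(x\wedge\theta_j)+\delta$ whenever $\theta_{j-1}\le x'\le x\wedge\theta_j$. The assertion follows because $\delta\le\lambda$ and $4L\gamma=1/4$. ∎

## Appendix C: Proofs of Propositions 3 and 4

### Proposition 3

Condition on all $(Z_i,C_i)$. The variables $U_i=H_i^0(T_i,V_i)$ are then independent and standard exponential. Put $C_i^*=H_i^0(C_i,1)$, with $C_i^*=\infty$ if $C_i=\infty$. Then $H_i^0(\widetilde X_i)=U_i\wedge C_i^*$, and $\Delta_i=I(U_i\le C_i^*)$ almost surely. Except with probability at most $1/n$, we have $\max_iU_i\le2\log n$.

*A fixed family of intervals.* Given a set $G$ and bounded intervals $W_i\subset[0,\infty)$, put

$$O_W=\sum_{i\in G}I(U_i\in W_i,\ U_i\le C_i^*),\qquad\Lambda_W=\sum_{i\in G}|W_i\cap[0,U_i\wedge C_i^*]|.$$

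For $q>0$, the variable $q^{O_W}\exp\{(1-q)\Lambda_W\}$ has mean one. Indeed, it is the likelihood ratio obtained by multiplying the hazard of $U_i$ by $q$ on $W_i\cap[0,C_i^*]$, for each $i\in G$.

Let $k\ge1$ be an integer and $y>0$, and take $q=(k/y)^{1/2}$. Markov's inequality and $q^{-k}\le\exp\{k(1/q-1)\}$ give the bound $\exp\{-(y^{1/2}-k^{1/2})^2\}$ for

- $\Pr(O_W=k,\ \Lambda_W\ge y)$ when $y>k$, and
- $\Pr(O_W=k,\ \Lambda_W\le y)$ when $y<k$.

For $k=0$, let $q\downarrow0$. Summing over $k$, we obtain

$$\Pr\big(|O_W^{1/2}-\Lambda_W^{1/2}|>r\big)\le2(n+1)e^{-r^2}.\tag{17}$$

*All windows.* An expression with fewer than $M$ elementary sets can be padded by repetition. There are at most $4^M$ ways to bracket $M$ terms, and at most $2^M$ ways to choose the operations. By Proposition 1(i),

$$|\mathcal G|\le(16n^{22p})^M\le n^{23pM}.$$

For $\theta\in\Theta$, let $u_i$ be the least of the numbers $k/n$, $1\le k\le n^2$, that is at least $H_i^0(\theta_i)\wedge n$. Then

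$$u_i-1/n\le H_i^0(\theta_i)\wedge n\le u_i.$$

By (4) and Proposition 1(ii), applied to the true cuts at levels $k/n$, the vector $(u_i)$ takes at most $n^{17p}$ values.

To a window $A=(G,\theta,\theta')$, attach the intervals $W_i^-=(u_i,u_i'-1/n)$ and $W_i^+=[u_i-1/n,u_i']$. When $\max_iU_i\le2\log n$,

$$O_{W^-}\le O(A)\le O_{W^+},\qquad\Lambda_{W^+}-2\le\Lambda_0(A)\le\Lambda_{W^-}+2.$$

At most $2n^{23pM+34p}$ families of intervals arise in this way. Apply (17) to all of them with $r^2=24pM\log n$. The total failure probability is less than $1/n$. Outside the two exceptional events,

$$|O(A)^{1/2}-\Lambda_0(A)^{1/2}|\le r+2^{1/2}\le d^{1/2}.\qquad∎$$

### Proposition 4

Put $\lambda=\delta+3\rho$. For each $i$, apply Proposition 2 with $H=H_i^\beta$, $H'=H_i^{\beta'}$ and $x=\widetilde X_i$. Attach the index $i$ to the resulting quantities, and let $G_J^\pm=\{i:g_{J,i}=\pm1\}$.

*The sets $G_J^\pm$ belong to $\mathcal G$.* First, $\{i:D_{j,i}\le y\}$ is elementary for every $j$ and $y$. It is empty if $j\delta+y<0$. If $j\delta+y>0$, then by (4) it equals $\{i:\theta_i^\beta(j\delta)\le\theta_i^{\beta'}(j\delta+y)\}$. If $j\delta+y=0$, a small enough increase in $y$ leaves the set unchanged.

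The set of $i$ for which $J$ rises is a union of $32L^2$ intersections of two elementary sets. So it can be written with $64L^2$ occurrences. The same holds for the set on which $J$ falls, and for both complements. Now

$$\{\sigma_J=1\}=\{J\text{ rises}\}\cup\big(\{J\text{ does not fall}\}\cap\{\sigma_{\mathrm{parent}(J)}=1\}\big).$$

Each generation thus adds at most $128L^2$ occurrences, and there are at most $L$ generations. Finally,

$$G_J^+=\{J\text{ rises}\}\cap\{\sigma_{\mathrm{parent}(J)}=0\},\qquad G_J^-=\{J\text{ falls}\}\cap\{\sigma_{\mathrm{parent}(J)}=1\}.$$

Both can be written with at most $128L^3=M$ occurrences.

*The total profit is small.* Let $J=(j,k]$ and $|J|=k-j$, and consider a window $A=(G,\theta^\beta(j\delta),\theta^\beta(k\delta))$. Let $\mu$ and $\mu'$ be the numbers in (6) for $\beta$ and $\beta'$. Since $|\mu^{1/2}-\mu'^{1/2}|\le2d^{1/2}$,

$$|\mu'-\mu|\le4(d\mu)^{1/2}+4d\le\mu/|J|+8d|J|.$$

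Also $\Lambda_\beta(A)\le|J|\delta N(A)$, so that $\mu\le(|J|\delta+\rho)N(A)$. Hence

$$|\Lambda_{\beta'}(A)-\Lambda_\beta(A)|\le\lambda N(A)+8d|J|.\tag{18}$$

Denote by $A_J^\pm$ this window with $G=G_J^\pm$. Summing the definition of $P_i$ over $i$ gives

$$\sum_iP_i=\sum_J\sum_\pm\big[\pm\{\Lambda_{\beta'}(A_J^\pm)-\Lambda_\beta(A_J^\pm)\}-\lambda N(A_J^\pm)\big].$$

By (18) and (5), this is at most $16d\sum_J|J|\le16dmL\le16Ln\delta$.

Exchanging $\beta$ and $\beta'$ gives profits $P_i'$ with the same bound on their sum. Since $D_i(-\infty)=0$, we have $B_i\le\sup D_i+\sup(-D_i)$, the suprema being over $x\le\widetilde X_i$. Proposition 2 yields

$$B_i\le P_i+P_i'+16L\lambda+B_i/2.$$

As $B_i\le S$ is finite, we conclude that $n^{-1}\sum_iB_i\le64L\delta+32L\lambda=96L(\delta+\rho)$. ∎

## Appendix D: Proof of Theorem 1

With $\varphi$ as in (11), write $\varphi_i(b,s)=\varphi(Z_i^\top b,s;H_i^0,\widetilde X_i)$.

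**Lemma 1.** *Suppose only that (2) holds. With probability at least $1-1/n$, all $b_1,\dots,b_m\in\mathbb R^p$ satisfy*

$$E_*\max_j\ell(b_j,\tau_j)\le2e\Big\{\frac1n\sum_{i=1}^n\max_j\varphi_i(b_j,j\delta)+\delta\Big\}.$$

*Proof.* Let $\varphi_*$ be the analogue of $\varphi_i$ for a new individual, whose true cumulative hazard is $H$. We first show that, for $\tau=1-e^{-s}$,

$$\ell(b,\tau)\le e\,E\{\varphi_*(b,s)\wedge1\mid Z,C\}.\tag{19}$$

Suppose that $t\le C$, $t<Z^\top b$ and $F_Z(t)>\tau$. Put $y=\{H(t,1)-s\}\wedge1$, so that $F_Z(t)-\tau\le e^{-s}y$. Since $\widetilde X\wedge(Z^\top b,0)\ge(T,V)\wedge(t,1)$, we have $\varphi_*\ge y$ whenever $H(T,V)\ge s+y$. This event has conditional probability at least $e^{-s-1}$.

Suppose instead that $Z^\top b\le t\le C$ and $F_Z(t)<\tau$. Put $y=\{s-H(t,1)\}\wedge1$, so that $\tau-F_Z(t)\le\{1-F_Z(t)\}y$. Now $\varphi_*\ge y$ whenever $T>t$. The two cases together prove (19).

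Put $\Phi=\max_j\varphi_*(b_j,j\delta)$, and let $\Phi_i$ be its sample values. Consider the class of events $\{\Phi>k\delta\}$, where $1\le k\le1/\delta$ and the $b_j$ are arbitrary. For a given individual and given $j$ and $k$, the real numbers $t$ with $\varphi(t,j\delta;H,\widetilde X)>k\delta$ form a union of at most two half-lines. By (13), the class therefore picks out at most

$$\Pi=m(176n)^{pm}\le n^{4pm}$$

subsets of any $2n$ individuals.

We use the relative deviation inequality of Vapnik and Chervonenkis [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1]. It states that, with probability at least $1-1/n$, the probability $P$ and the empirical frequency $P_n$ of every event in the class satisfy

$$P-P_n\le2\{P\log(4n\Pi)/n\}^{1/2}.$$

It follows, by (5), that $P\le2P_n+4\log(4n\Pi)/n\le2P_n+\delta$.

Finally, $\Phi\wedge1\le\delta+\delta\sum_{k\le1/\delta}I(\Phi>k\delta)$ and $\delta\sum_{k\ge1}I(\Phi_i>k\delta)\le\Phi_i$. Thus $E_*(\Phi\wedge1)\le2n^{-1}\sum_i\Phi_i+2\delta$, and (19) completes the proof. ∎

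Work on the intersection of the events in Proposition 3 and Lemma 1, which has probability at least $1-3/n$.

Let $\beta$ be any path with $\rho(\beta)<\infty$. Put $B_i=\sup_{x\le\widetilde X_i}|H_i^\beta(x)-H_i^0(x)|$, with average $\overline B(\beta)$. Take $\nu\in\mathcal T_j$, and write $b=\beta(\nu)$ and $s=-\log(1-\nu)$. Then

$$H_i^\beta(Z_i^\top b,0)\le s\le H_i^\beta(Z_i^\top b,1),\qquad H_i^\beta(\widetilde X_i)\le S.$$

Since $s>(j-1)\delta$ and $s\wedge S\le j\delta$, it follows that $\varphi_i(b,j\delta)\le B_i+\delta$.

The loss $\ell(b,\tau)$ is 1-Lipschitz in $\tau$, and $|\tau-\tau_j|\le\delta$ on $\mathcal T_j$. Lemma 1 therefore gives, for any choice of $\nu_j\in\mathcal T_j$,

$$E_*\max_j\sup_{\tau\in\mathcal T_j}\ell\{\beta(\nu_j),\tau\}\le2e\overline B(\beta)+12\delta.\tag{20}$$

Model (1) has not been used so far. Under (1), $\beta_0$ is admissible and $H_i^{\beta_0}=H_i^0$. So $\beta_0\in\mathcal C_n$ by Proposition 3. For any $\beta\in\mathcal C_n$, Proposition 4 and (5) give $\overline B(\beta)\le96L\delta\le\varepsilon_n$, which is (7). The right-hand side of (20) is then at most $6\varepsilon_n$. Both bounds in (8) follow by choosing the $\nu_j$.

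To obtain (9), put $\epsilon=\sup_\tau\ell\{\widehat\beta^\#(\tau),\tau\}$ and let $t\le C$. By the definition of $\ell$, we have $Z^\top\widehat\beta^\#(\tau)\le t$ for all $\tau<F_Z(t)-\epsilon$. Likewise $Z^\top\widehat\beta^\#(\tau)>t$ for all $\tau>F_Z(t)+\epsilon$. Hence $|\widehat F_Z(t)-F_Z(t)|\le\epsilon$. ∎

## Appendix E: Proofs of Theorems 2–5

### Theorem 2

This is Assouad's argument. Let $Z$ be uniform on $p$ linearly independent vectors $z_k$, so that any conditional distributions satisfy (1). Let $T$ be binary, with $F_{z_k}(0)=1/2\pm\eta$ and $\eta=(p/n)^{1/2}/8$.

Changing one sign moves the law of the sample by a Kullback–Leibler divergence of at most $(n/p)\,4\eta^2/(1/4-\eta^2)\le4/15$. By Pinsker's inequality, the total variation distance is below $1/2$. The expected error at $(z_k,0)$, averaged over the two values of the $k$th sign, is thus at least $\eta/2$. Averaging over $k$ and over the remaining signs gives the result. ∎

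### Theorem 3

(i) Fix $\beta$ and $\tau$. Let $v$ be the direction of $\beta(\tau)-\beta_0(\tau)$, assumed nonzero. By (8) and Markov's inequality, $\ell\{\beta(\tau),\tau\}\ge h$ has probability at most $\pi/4$. So, with positive probability, a new individual satisfies all of

$$|Z^\top v|\ge\kappa,\quad C\ge Q_Z(u),\quad\ell\{\beta(\tau),\tau\}<h,\quad Q_Z(\tau+h)-Q_Z(\tau-h)\le w(\tau).$$

For such an individual, $Z^\top\beta(\tau)>Q_Z(\tau+h)$ would give $\ell\ge h$, on taking $t=Q_Z(\tau+h)$. Similarly, $Z^\top\beta(\tau)<Q_Z(\tau-h)$ would give $\ell\ge h$, on taking $t=Z^\top\beta(\tau)$. Thus both $Z^\top\beta(\tau)$ and $Z^\top\beta_0(\tau)$ lie between these two quantiles. This gives $\kappa\|\beta(\tau)-\beta_0(\tau)\|\le w(\tau)$.

(ii) If (10) fails for all $\kappa$ and $\pi$, there are unit vectors $v_k\to v$ with $\Pr\{|Z^\top v_k|\ge1/k,\ C\ge Q_Z(u)\}\to0$. Fatou's lemma gives $\Pr\{Z^\top v\ne0,\ C\ge Q_Z(u)\}=0$, contrary to $u<\overline\tau$. For the second assertion, choose $K_0$ with $\Pr(\|Z\|>K_0)\le\pi/2$.

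(iii) Put $R_i=H_i^0(\widetilde X_i)$. On the event of Theorem 1, $n^{-1}\sum_i|\widehat R_i-R_i|\le\varepsilon_n$.

Let $\tau=1-e^{-s}$ be rational and greater than $\overline\tau$. There is $v\ne0$ such that $Z^\top v=0$ almost surely on $\{C\ge Q_Z(\tau)\}$. Since $R_i>s$ implies $C_i\ge Q_{Z_i}(\tau)$, every $(R_i-s)^+I(Z_i^\top v\ne0)$ vanishes. Hence $\widehat s\le s$, and so $\widehat\tau\le\overline\tau$.

Conversely, let $0<s<s'$ with $u=1-e^{-s'}<\overline\tau$. By (ii), $\Pr(Z_i^\top v\ne0,\ R_i\ge s')\ge\pi(1-u)$ for all $v\ne0$. These events form a Vapnik–Chervonenkis class. With probability tending to one, the minimum in the definition of $\widehat s$, evaluated at $s$, is therefore at least $(s'-s)\pi(1-u)/2-\varepsilon_n$. This exceeds $\varepsilon_n$ for large $n$. The minimum is nonincreasing in $s$, so $\widehat s\ge s$. ∎

### Theorem 4

Replacing $H$ by $H'$ changes (11) by at most $\sup_{x'\le x}|H(x')-H'(x')|$. By (7), condition (12) therefore implies $n^{-1}\sum_i\varphi_i\{\widetilde\beta(\tau),j\delta\}\le3\varepsilon_n$. Apply Lemma 1 with $b_j=\widetilde\beta(\tau)$, and with $b_k=\beta_0(\tau_k)$ for $k\ne j$. The latter have $\varphi_i(b_k,k\delta)=0$. This gives

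$$E_*\ell\{\widetilde\beta(\tau),\tau\}\le2e(3\varepsilon_n+\delta)+\delta\le17\varepsilon_n.$$

Where (12) fails, use (8).

Under the additional conditions, $F_{Z_i}\{Z_i^\top\widetilde\beta(\tau)\}-\tau=O_p(n^{-1/2})$ uniformly in $i$ and $\tau\in[l,u]$. Hence $\varphi_i\{\widetilde\beta(\tau),j\delta\}\le\delta+O_p(n^{-1/2})$ uniformly. The left-hand side of (12) is then at most $\varepsilon_n+\delta+O_p(n^{-1/2})$. Since $n^{1/2}\varepsilon_n\to\infty$, (12) holds throughout $[l,u]$ with probability tending to one. ∎

### Theorem 5

(i) We may assume $\eta\le1$. A survival function on the split scale is a convex combination of its values at $t-$ and $t$. Hence $|H_i^{\beta^*}-H_i^0|\le\eta$ up to $\widetilde X_i$.

On the event of Proposition 3, it follows that $H_i^{\beta^*}(\widetilde X_i)\le S$ and $|\Lambda_{\beta^*}(A)-\Lambda_0(A)|\le2\eta N(A)$. Thus $\rho(\beta^*)\le2\eta$ and $\rho(\widehat\beta)\le2\eta+\delta$. Proposition 4 gives $\overline B(\widehat\beta)\le192L(\delta+\eta)+\eta$. Now apply (20) and the last paragraph of Appendix D.

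(ii) All the distributions involved are continuous, so every cut vector other than the trivial one has the form $(q(Z_i),1)_{i\le n}$. The assumption on $\mathcal Q$ gives both bounds of Proposition 1. It also gives $\Pi\le m(4n)^{pm}\le n^{4pm}$ in Lemma 1. Linearity was not used elsewhere in the proof of Theorem 1. ∎
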